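# A short proof of the Drnovšek–Kandić theorem on commutators of positive operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Drnovšek and Kandić gives four conditions under which a positive operator on a Banach lattice with an order Pełczyński decomposition is a commutator of two positive operators. We give a short, elementary proof of a stronger statement, in which order continuity and AM-compactness do not appear. The idea is to put the weights $(n+1)^{-2}$ into the usual shift construction. One then needs decay of only the rows or only the columns of the operator, and this follows directly from semi-compactness. The proof also repairs the original argument at the exponents $p=1$ and $p=\infty$.

## 1. The theorem

Operators are bounded and linear, and $\cong$ denotes isometric lattice isomorphism. We fix the following setting.

- $1\le p\le\infty$, and $q$ is the conjugate exponent.
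- $X$ is a nonzero Banach lattice with an *order Pełczyński decomposition*: $X=(\bigoplus_{n\ge1}X_n)_p$, with bands $X_n\cong X$.
- $Y$ is a Banach lattice, and $S:Y\to X$ and $T:X\to Y$ are positive operators with $TS=I_Y$.
- $C$ is a positive operator on $Z=(Y\oplus X)_p$.

An operator $K$ on a Banach lattice $V$ with unit ball $B_V$ is *semi-compact* if for every $\varepsilon>0$ there is $u\ge0$ in $V$ such that $K(B_V)\subseteq\{z:|z|\le u\}+\varepsilon B_V$. In that case
$$
\|PK\|\le\|Pu\|+\varepsilon\qquad\text{for every positive contraction }P\text{ on }V. \tag{1}
$$
Compact operators are semi-compact: take $u=\sum|z_i|$ for a finite $\varepsilon$-net $(z_i)$ of $K(B_V)$. A positive operator is *AM-compact* if it maps order intervals to relatively compact sets.

The following is the main theorem of [DK], where it is also assumed that $\|S\|=1$. Numbering and comments refer to the arXiv version of [DK]; I have not compared it with the journal text.

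**Theorem A** ([DK, Theorem 5.3]). *The operator $C$ is a commutator of two positive operators in each of the following cases.*

- (a) *$C$ is semi-compact, and $X$ and $X^*$ have order continuous norms.*
- (b) *$C$ is semi-compact, $C^*$ is AM-compact, and $X$ has order continuous norm.*
- (c) *$C$ is AM-compact, $C^*$ is semi-compact, and $X^*$ has order continuous norm.*
- (d) *$C$ is compact, and $X$ or $X^*$ has order continuous norm.*

In [DK], case (d) reads "$T$ is compact". The proof there shows that $C$ is meant. Read literally, (d) would make the identity of $\mathbb R\oplus_2\ell^2$ a commutator, contrary to the Wintner–Wielandt theorem.

We prove the following stronger statement.

**Theorem B.** *Suppose that either*

- (i) *$p<\infty$ and $C$ is semi-compact, or*
- (ii) *$p>1$ and $C^*$ is semi-compact.*

*Then $C=AB-BA$ for some positive operators $A$ and $B$ on $Z$.*

**Theorem B implies Theorem A.** If $V$ is a nonzero Banach lattice, the norm of $\ell^\infty(V)$ is not order continuous: for $e>0$, the vectors $(0,\dots,0,e,e,\dots)$ decrease to $0$ and have constant norm. Now $X\cong\ell^\infty(X)$ if $p=\infty$, and $X^*\cong\ell^\infty(X^*)$ if $p=1$. So each of (a) and (b) implies (i), and (c) implies (ii). If $C$ is compact, then so is $C^*$ by Schauder's theorem, and at least one of (i) and (ii) holds. ∎

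### Earlier work

Brown, Halmos and Pearcy [BHP] showed that a Hilbert space operator whose block matrix satisfies $\sum_{i,j}\|C_{ij}\|<\infty$ is a commutator. Schneeberger [S] proved that compact operators on separable infinite-dimensional $L^p$-spaces, $1<p<\infty$, are commutators. His proof is the model for [DK].

Apostol [A] and Dosev [D, Lemma 2.2 and Theorem 2.7] work with the series $\sum_k R^kCL^k$, where $R$ and $L$ are the right and left shifts, after regrouping the summands. We take both devices from them. Dosev and Johnson [DJ, Lemma 3.1] sum this series coordinatewise when $p=\infty$. They also treat operators with a single nonzero block row or column, but their formulas involve subtraction and do not in general give positive factors.

The only earlier proof of Theorem A that I know is the one in [DK]. It first seeks the two-sided decay
$$
\|P_nC\|\to0\quad\text{and}\quad\|CP_n\|\to0 \tag{2}
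$$
for the tail projections $P_n$. For this it uses a three-case convergence proposition, which rests on the Dodds–Fremlin approximation theorem and on a theorem about semi-compact operators from Zaanen's *Riesz Spaces II*. It then defines $A$ by a five-case matrix formula, majorizes the entries by a Toeplitz matrix, and applies the Riesz–Thorin theorem.

### What is new

The new ingredient is a weighted shift, for which one half of (2) is enough.

- **The proof is simpler.** The convergence proposition, the two lattice theorems behind it, the matrix computation and interpolation all disappear. What remains is (1), a numerical inequality, and Hölder's inequality with the duality of finite $\ell^p$-sums. One estimate, used twice by symmetry, covers all exponents.
- **The result is stronger.** Order continuity and AM-compactness are not needed. In particular, every positive compact operator on $Z$ is a commutator of positive operators.
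- **The endpoints are proved.** For $p=1$ and $p=\infty$, (2) can fail for rank-one operators covered by Theorem A. Section 3 gives examples, and shows that for $p=1$ the unweighted shift cannot prove the theorem.

## 2. Proof of Theorem B

Put $w_n=(n+1)^{-2}$ for $n\ge0$. If $j+k=n$, then
$$
\frac{w_jw_k}{w_n}\le\Big(\frac1{j+1}+\frac1{k+1}\Big)^2\le2(w_j+w_k).
$$
Since $\sum_n w_n\le2$, we obtain an inequality familiar from weighted convolution algebras:
$$
\sum_{j+k=n}\frac{w_jw_k}{w_n}\le8\qquad(n\ge0). \tag{3}
$$

### Step 1. Regrouping

For $E\subseteq\mathbb N=\{1,2,\dots\}$, let $P_E$ be the coordinate projection of $Z$ onto $(\bigoplus_{n\in E}X_n)_p$. Write $C(E)=P_EC$ in case (i), and $C(E)=CP_E$ in case (ii).

If $F_1,F_2,\dots\subseteq\mathbb N$ are pairwise disjoint, then $\|C(F_m)\|\to0$. In case (i) this follows from (1), because $\sum_m\|P_{F_m}u\|^p\le\|u\|^p$ for $u\in Z$. In case (ii) apply (1) to $C^*$, and use $\sum_m\|P_{F_m}^*u\|^q\le\|u\|^q$ for $u\in Z^*$. The last inequality follows by restricting $u$ to the finite $\ell^p$-sums $P_{F_1}Z\oplus\dots\oplus P_{F_N}Z$, so it also holds when $p=\infty$.

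Let $E_1=\mathbb N$. Given an infinite set $E_{n-1}$, remove its least element and split the rest into infinitely many infinite sets. Let $E_n$ be one of these with $\|C(E_n)\|\le2^{-n}$. Since $\min E_n\ge n$, the nonempty sets $G_n=E_n\setminus E_{n+1}$ partition $\mathbb N$. Moreover,
$$
P_{G_n}Z\cong\ell^p(G_n;X)\cong\ell^p(G_n\times\mathbb N;X)\cong X.
$$

Using these blocks as new coordinates, write $Z=(Y\oplus X\oplus X\oplus\cdots)_p$, with coordinate projections $Q_0,Q_1,\dots$. Put $C_i=Q_iC$ in case (i), and $C_i=CQ_i$ in case (ii). For $n\ge2$ we have $C-\sum_{i<n}C_i=C(E_n)$ and $\|C_n\|\le2^{-n}$. Hence
$$
C=\sum_{i\ge0}C_i\ \text{ in operator norm},\qquad \Gamma:=\sum_{i\ge0}\frac{\|C_i\|}{w_i}<\infty. \tag{4}
$$

### Step 2. The commutator

Let $v_n=w_n$ in case (i), and $v_n=1/w_n$ in case (ii). Define
$$
\begin{aligned}
R(x_0,x_1,\dots)&=\Big(0,\ \frac{v_1}{v_0}Sx_0,\ \frac{v_2}{v_1}x_1,\ \frac{v_3}{v_2}x_2,\ \dots\Big),\\
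L(x_0,x_1,\dots)&=\Big(\frac{v_0}{v_1}Tx_1,\ \frac{v_1}{v_2}x_2,\ \frac{v_2}{v_3}x_3,\ \dots\Big).
\end{aligned}
$$
All the ratios lie in $[\frac14,4]$. Thus $R$ and $L$ are positive operators on $Z$, and $LR=I$.

For $x\in Z$, define an element of $Y\times X\times X\times\cdots$ by
$$
Dx=\sum_{k\ge0}R^kCL^kx .
$$
Each coordinate is a finite sum, because the first $k$ coordinates of $R^kz$ vanish. Step 3 shows that $D$ is a bounded operator on $Z$. Granting this, $D$ is positive, and comparing coordinates gives $D=C+RDL$. The positive operators $A=DL$ and $B=R$ then satisfy
$$
AB-BA=DLR-RDL=D-RDL=C.
$$

### Step 3. Boundedness of $D$

Let $x\in Z$, and let $\varphi=(\varphi_0,\dots,\varphi_N,0,\dots)$ be a finitely supported functional on $Z$. Its norm is the $\ell^q$-norm of $(\|\varphi_j\|)_j$. We have the finite sum
$$
\langle Dx,\varphi\rangle=\sum_k\langle CL^kx,R^{*k}\varphi\rangle. \tag{5}
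$$
Each $R^{*k}\varphi$ is finitely supported. With $M=\max\{1,\|S\|,\|T\|\}$, the products of ratios telescope to give
$$
\|(L^kx)_j\|\le M\frac{v_j}{v_{j+k}}\|x_{j+k}\|,\qquad
\|(R^{*k}\varphi)_j\|\le M\frac{v_{j+k}}{v_j}\|\varphi_{j+k}\|. \tag{6}
$$

*Case (i).* Here $v=w$ and $p<\infty$. By (6), (3) and the inequality $\sum a_j^p\le(\sum a_j)^p$ for $a_j\ge0$,
$$
\sum_k\big(w_k\|L^kx\|\big)^p\le M^p\sum_n\|x_n\|^p\sum_{j+k=n}\Big(\frac{w_jw_k}{w_n}\Big)^p\le\big(8M\|x\|\big)^p. \tag{7}
$$
Since $C_i=Q_iC_i$ and $w_{i+k}\le w_k$, (6) also gives
$$
|\langle C_iL^kx,R^{*k}\varphi\rangle|
\le\|C_i\|\,\|L^kx\|\,\|(R^{*k}\varphi)_i\|
\le M\frac{\|C_i\|}{w_i}\cdot w_k\|L^kx\|\cdot\|\varphi_{i+k}\|.
$$
Sum over $k$ using Hölder's inequality and (7), and then sum over $i$. By (4) and (5),
$$
|\langle Dx,\varphi\rangle|\le8M^2\Gamma\,\|x\|\,\|\varphi\|. \tag{8}
$$

*Case (ii).* Here $v=1/w$ and $q<\infty$, so the two bounds in (6) exchange roles. The computation (7) becomes $\sum_k(w_k\|R^{*k}\varphi\|)^q\le(8M\|\varphi\|)^q$. Since $C_i=C_iQ_i$,
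$$
|\langle C_iL^kx,R^{*k}\varphi\rangle|
\le\|C_i\|\,\|R^{*k}\varphi\|\,\|(L^kx)_i\|
\le M\frac{\|C_i\|}{w_i}\cdot w_k\|R^{*k}\varphi\|\cdot\|x_{i+k}\|.
$$
Summing as before gives (8).

In either case, take the supremum in (8) over $\varphi$ of norm one supported in $\{0,\dots,N\}$. The truncation of $Dx$ to these coordinates has norm at most $8M^2\Gamma\|x\|$, for every $N$. Hence $Dx\in Z$ and $\|D\|\le8M^2\Gamma$. ∎

## 3. Remarks on the endpoints

This section is not used in the proof above.

**Two-sided decay can fail.** Take $Y=\mathbb R$ and $X=\ell^p$, so that $Z=\ell^p(\{0,1,2,\dots\})$ and $Y$ is spanned by the unit vector $e_0$.

For $p=1$, consider
$$
Cx=\Big(\sum_{n\ge0}x_n\Big)e_0. \tag{9}
$$
This operator satisfies (b) and (d) of Theorem A, but $\|CP\|=1$ for every nonzero band projection $P$.

For $p=\infty$, consider $Cx=x_0(1,1,\dots)$. It satisfies (c) and (d), since the AL-space $(\ell^\infty)^*$ has order continuous norm. But $\|PC\|=1$ for every nonzero band projection $P$.

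In both examples (2) fails for every order Pełczyński decomposition. The sequences $CP_n\downarrow0$ and $P_nC\downarrow0$, respectively, contradict parts (b) and (c) of [DK, Proposition 5.1]. The proof of that proposition treats an interval $[0,Ku]$ as relatively compact, whereas AM-compactness of $K$ gives this only for $K([0,u])$.

**An inequality like (3) is unavoidable.** Let $C$ be the operator (9), and suppose that $C=AB-BA$ for any positive operators $A$ and $B$ on $\ell^1$. Put $b_n=\|B^ne_0\|$, so that $CB^ne_0=b_ne_0$. Then
$$
\sum_{j+k=n}b_kB^je_0=\sum_{j+k=n}B^jCB^ke_0=(AB^{n+1}-B^{n+1}A)e_0\le AB^{n+1}e_0 .
$$
The norm of $\ell^1$ is additive on positive vectors, so
$$
\sum_{j+k=n}b_jb_k\le\|A\|\,b_{n+1}\qquad(n\ge0).
$$
In particular $B$ cannot be an isometry, since that would give $n+1\le\|A\|$ for all $n$. The shift used in [DK] is an isometry on this space, however the summands are regrouped. It therefore cannot serve as $B$ for the operator (9).

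**The restrictions on $p$ in Theorem B are needed.** The identity of $\ell^\infty$ is semi-compact, and it is the adjoint of the identity of $\ell^1$. Neither identity is a commutator, by the Wintner–Wielandt theorem that the unit of a nonzero normed algebra is never a commutator. So (i) cannot be extended to $p=\infty$, and (ii) cannot be extended to $p=1$. Compare [DK, Example 5.4].
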